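\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Pentagram Invariants, Lowest Terms, and Collapsing Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\finishproof{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\section{Introduction}

This paper gives short proofs of the three theorems on which
Schwartz's paper [{\bf S1}] is built:
\begin{enumerate}
\item The pentagram map preserves certain polynomials $O_k$ and $E_k$;
\item These polynomials are algebraically independent;
\item The map collapses an axis-aligned polygon onto two lines.
\end{enumerate}
The first two together form the main result of [{\bf S1}], and we
deduce both from one formula. The third has a separate proof by linear
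algebra. Our arguments use no result from the literature.

\subsection{The Pentagram Map}

The {\it pentagram map} $T$ sends a polygon with vertices $P_j$ to the
polygon with vertices
\begin{equation}
\label{geom}
T(P)_j=(P_jP_{j+2})\cap(P_{j+1}P_{j+3}),
\end{equation}
where $(pq)$ is the line through $p$ and $q$. For $n\geq3$, Schwartz
puts coordinates $x_1,\dots,x_{2n}$, indexed mod $2n$, on the space of
twisted $n$-gons, that is, polygons which close up after a projective
transformation. In these coordinates two steps of $T$ become
$\alpha=\alpha_1\circ\alpha_2$, where $\alpha_1(x)=x'$ and
$\alpha_2(x)=x''$ are given by
\begin{equation}
\label{basic}
\begin{aligned}
x'_{2i-1}&=x_{2i}\frac{1-x_{2i+1}x_{2i+2}}{1-x_{2i-3}x_{2i-2}};&\quad
x'_{2i}&=x_{2i-1}\frac{1-x_{2i-3}x_{2i-2}}{1-x_{2i+1}x_{2i+2}};\\
x''_{2i}&=x_{2i+1}\frac{1-x_{2i+2}x_{2i+3}}{1-x_{2i-2}x_{2i-1}};&\quad
x''_{2i+1}&=x_{2i}\frac{1-x_{2i-2}x_{2i-1}}{1-x_{2i+2}x_{2i+3}}.
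\end{aligned}
\end{equation}
The first two theorems are statements about these rational maps. They
concern the {\it pentagram invariants}
$$O_1,\dots,O_{[n/2]},O_n,\qquad E_1,\dots,E_{[n/2]},E_n,$$
whose definition we recall in \S2.1. Here $[\cdot]$ is the integer
part. (Schwartz also expresses the monodromy of a twisted polygon through
these polynomials. We neither use nor reprove that formula.)

\begin{theorem}
\label{swap}
Each of $\alpha_1$ and $\alpha_2$ exchanges $O_k$ with $E_k$, for every
$k\in\{1,\dots,[n/2],n\}$.
\end{theorem}

\begin{theorem}
\label{indep}
Over any field, the $2[n/2]+2$ pentagram invariants are algebraically
independent. Thus $\alpha$ preserves at least this many algebraically
independent polynomials.
\end{theorem}

For Theorem \ref{swap} we group the terms of $O_k$ exactly as in
[{\bf S1}, \S2.2]. Schwartz then cuts each group into pieces and
transforms the pieces by a telescoping calculation. We write each group
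in a form which makes the symmetry visible at once.

The larger saving is in Theorem \ref{indep}. The proof in
[{\bf S1}, \S6] works over the complex numbers. It passes to the parts
of lowest degree, evaluates their gradients at roots of unity, and
then needs a long argument to show that certain sums of roots of unity
are nonzero. Ovsienko, Schwartz and Tabachnikov outline that proof in
[{\bf OST1}], and use a related method, tropical in spirit, for closed
polygons in [{\bf OST2}]. Another approach to independence goes
through spectral curves. See Soloviev [{\bf So}], Weinreich [{\bf We}]
for characteristic other than $2$, and Goncharov and Kenyon [{\bf GK}]
for general dimer systems.

We give the variable $x_j$ height $j$. Then each invariant has a single
lowest monomial, and each of these monomials involves a variable not
seen in the earlier ones. This is enough for independence. The
principle is classical, being the one used for the elementary symmetric
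functions, and lowest order terms serve a similar purpose for other
integrable systems in [{\bf Wi}]. We have not seen this argument applied
to the pentagram invariants.

\subsection{Collapsing Polygons}

Call a polygon in $\R^2$ {\it axis-aligned} if its sides are
alternately vertical and horizontal.

\begin{theorem}
\label{collapse}
Let $P$ be a generic axis-aligned $2m$-gon, with $m\geq2$. Then
$T(P),\dots,T^{m-1}(P)$ are defined. The even vertices of $T^{m-2}(P)$
lie on one line, and the odd vertices lie on another. These lines cross
at the centroid of the vertices of $P$.
\end{theorem}

For even $m$ the collinearity is [{\bf S1}, Theorem 1.3], proved there by
Dodgson condensation. Glick [{\bf G1}] proved it for all $m$ using
cluster algebras. The claim about the centroid was conjectured by Glick
and proved by Yao [{\bf Y}]. A short deduction of it from the
collinearity appears in [{\bf G2}], and [{\bf ATM}] treats the collapse
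through the Schwarzian octahedron recurrence.

We describe every vertex of every iterate as the solution of one linear
system. The closest earlier argument is the lifting to higher
dimensions in [{\bf S2}] and [{\bf Y}]. The coefficients of our
polynomials play the part of barycentric coordinates on the lifted
simplices, and they let us dispense with the lifting and its
transversality arguments. The linear system is a two-component version
of the one behind Shanks's sequence transformation [{\bf Sh}].

\subsection{Paper Overview}

\begin{tabular}{l}
{\bf \S2: The Invariants}\\
\S2.1: Basic Definitions\\
\S2.2: Proof of Theorem \ref{swap}\\
\S2.3: Proof of Theorem \ref{indep}\\[4pt]
{\bf \S3: Axis-Aligned Polygons}\\
\S3.1: Basic Definitions\\
\S3.2: Constructing the Iterates\\
\S3.3: Proof of Theorem \ref{collapse}
\end{tabular}

\section{The Invariants}

\subsection{Basic Definitions}

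For $i\in\Z/n$ set
$$a_i=x_{2i-1};\qquad b_i=x_{2i};\qquad u_i=1-a_ib_i.$$
In this notation the definition in [{\bf S1}, \S2.1] reads as follows.
A {\it unit} is an arc of the cycle $\Z/n$ with one or two elements. A
collection of units is {\it admissible} if no two of them overlap or
contain adjacent elements. Each unit has an odd and an even monomial:
$$
\begin{array}{c|c|c}
\text{unit}&\text{odd monomial}&\text{even monomial}\\ \hline
\{i\}&-a_i&-b_i\\
\{i,i+1\}&a_ib_ia_{i+1}&b_ia_{i+1}b_{i+1}
\end{array}
$$
For $1\leq k\leq[n/2]$, the polynomial $O_k$ is the sum, over all
admissible collections of $k$ units, of the product of their odd
monomials. The even monomials give $E_k$ in the same way. Finally,
$O_n=a_1\cdots a_n$ and $E_n=b_1\cdots b_n$.

Call a subset of $\Z/n$ {\it sparse} if no two of its elements are
adjacent.

\begin{lemma}
\label{formula}
For $1\leq k\leq[n/2]$, with $S$ running over the sparse $k$-element sets,
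$$
O_k=(-1)^k\sum_S\ \prod_{i\in S}a_i
 \prod_{\substack{i\in S\\ i-2\notin S}}u_{i-1};\qquad
E_k=(-1)^k\sum_S\ \prod_{i\in S}b_i
 \prod_{\substack{i\in S\\ i+2\notin S}}u_{i+1}.
$$
\end{lemma}

\startproof
The last elements of the units in an admissible collection form a
sparse set $S$. Given $S$, the unit ending at $i\in S$ is $\{i\}$ or
$\{i-1,i\}$. The first choice is always allowed, and the second is
allowed exactly when the preceding unit does not end at $i-2$.
So the choices are independent, and $i$ contributes the factor $-a_i$ if
$i-2\in S$, and the factor
$$-a_i+a_{i-1}b_{i-1}a_i=-a_iu_{i-1}$$
otherwise. For $E_k$, record the first element of each unit instead,
and use $-b_i+b_ia_{i+1}b_{i+1}=-b_iu_{i+1}$.
\finishproof

\subsection{Proof of Theorem \ref{swap}}

Let $u_S$ be the product of the $u_j$ for which both $j-1$ and $j+1$ lie
in $S$. Lemma \ref{formula} says that
\begin{equation}
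\label{symm}
O_k=(-1)^k\sum_S\frac1{u_S}\prod_{i\in S}a_iu_{i-1};\qquad
E_k=(-1)^k\sum_S\frac1{u_S}\prod_{i\in S}b_iu_{i+1}.
\end{equation}
By Equation \ref{basic}, the map $\alpha_1$ is
$$a_i'=b_i\frac{u_{i+1}}{u_{i-1}};\qquad
  b_i'=a_i\frac{u_{i-1}}{u_{i+1}}.$$
It fixes every $u_i$, and so it exchanges $a_iu_{i-1}$ with
$b_iu_{i+1}$. Hence it exchanges the two sums in Equation \ref{symm},
term by term. It also exchanges $O_n$ with $E_n$, because the factors
$u_i$ cancel around the cycle.

Let $\sigma$ be the shift $(\sigma x)_j=x_{j+1}$. It exchanges $O_k$
with $E_k$ by their definition, and Equation \ref{basic} shows that
$\alpha_2=\sigma^{-1}\circ\alpha_1\circ\sigma$. So $\alpha_2$ is a
composition of three maps which exchange $O_k$ with $E_k$, and
therefore exchanges them too.
\finishproof

\subsection{Proof of Theorem \ref{indep}}

The {\it height} of the monomial $x_1^{d_1}\cdots x_{2n}^{d_{2n}}$ is
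$\sum j\,d_j$. Say that a polynomial has {\it bottom} $M$ if it equals
$\pm M$ plus terms of strictly greater height. If two polynomials have
bottoms $M$ and $M'$, their product has bottom $MM'$.

Each $u_j$ has bottom $1$. So, in Lemma \ref{formula}, the summand of
$O_k$ indexed by $S$ has bottom $\prod_{i\in S}a_i$. List $S$ as
$1\leq i_1<\dots<i_k\leq n$. Sparseness forces $i_r\geq2r-1$, and the
set $\{1,3,\dots,2k-1\}$ is itself sparse because $2k-1<n$. This set
therefore gives a lower bottom than any other. The same goes for
$E_k$, and the bottoms of the invariants are
$$
\begin{array}{ll}
O_k:\ a_1a_3\cdots a_{2k-1};\qquad&O_n:\ a_1a_2\cdots a_n;\\[2pt]
E_k:\ b_1b_3\cdots b_{2k-1};&E_n:\ b_1b_2\cdots b_n.
\end{array}
$$

Rename $O_1,\dots,O_{[n/2]},O_n,E_1,\dots,E_{[n/2]},E_n$ as
$F_1,\dots,F_N$, and call their bottoms $M_1,\dots,M_N$. Each $M_r$
contains a variable which is absent from $M_1,\dots,M_{r-1}$, namely
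the last one displayed above. Hence the monomials
$M^e=M_1^{e_1}\cdots M_N^{e_N}$ are distinct for distinct exponent
vectors $e$: look at the new variable of the last $M_r$ whose
exponents differ.

Now take a finite sum $\sum c_eF^e$ with at least one term and all
$c_e\neq0$. The product $F^e=F_1^{e_1}\cdots F_N^{e_N}$ has bottom $M^e$.
Among the exponents in the sum, choose $e$ so that $M^e$ has least
height. For any other exponent $e'$ in the sum, $M^e$ is neither the
bottom of $F^{e'}$ nor higher than that bottom, so it does not occur in
$F^{e'}$. Thus $M^e$ has coefficient $\pm c_e$ in the sum, and the sum
is nonzero. This proves independence. By Theorem \ref{swap}, the map
$\alpha$ preserves each $F_r$.
\finishproof

\section{Axis-Aligned Polygons}

\subsection{Basic Definitions}

An axis-aligned $2m$-gon $P$ is given by a real sequence
$z=(z_i)_{i\in\Z}$ of period $2m$. Side $i$ lies on the line $X=z_i$
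for even $i$, and on the line $Y=z_i$ for odd $i$. We identify a point
$p=(X,Y)$ with the sequence of period $2$ having $p_i=X$ for even $i$
and $p_i=Y$ for odd $i$. The vertex $P_j$ is then the point which agrees
with $z$ at the indices $j$ and $j+1$.

Let $D$ be the double shift, $(Dz)_i=z_{i+2}$, and let $\Delta=D-1$.
We write $[j,l]$ for the set of integers from $j$ to $l$. Call $z$
{\it generic} if, for $e\in\{1,2\}$, for $1\leq k\leq m-1$, and for all
$j$, the linear map
\begin{equation}
\label{gen}
g\ \longmapsto\ \big(g(D)\Delta^ez\big)\big|_{[j,\,j+k-1]}
\end{equation}
is a bijection from the polynomials $g(t)$ of degree less than $k$ to
$\R^k$.

\begin{lemma}
The generic sequences form the complement of a proper algebraic subset
of $\R^{2m}$.
\end{lemma}

\startproof
The maps in Equation \ref{gen} have finitely many different
determinants, each a polynomial in $z$. It suffices to make each one
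nonzero at some complex $z$ of period $2m$. Let
$\omega_r=\exp(\pi\sqrt{-1}\,r/m)$ and take
$z_i=\omega_1^i+\dots+\omega_k^i$. Then
$$\big(g(D)\Delta^ez\big)_i=
\sum_{r=1}^k g(\omega_r^2)(\omega_r^2-1)^e\,\omega_r^i.$$
The numbers $\omega_1^2,\dots,\omega_k^2$ are distinct and different from
$1$. If the sum vanishes for $k$ consecutive values of $i$, the
Vandermonde determinant shows that every $g(\omega_r^2)$ is zero. Since
$\deg g<k$, we get $g=0$.
\finishproof

From now on $z$ is generic.

\subsection{Constructing the Iterates}

Say that a polynomial $f(t)$ {\it fits} the point $p$ on an interval
$I$ if $f(1)=1$ and the sequence $f(D)z$ agrees with $p$ on $I$.

\begin{lemma}
\label{fit}
Let $0\leq k\leq m-1$.
\begin{enumerate}
\item Two polynomials of degree at most $k$ which fit the same point on
the same $k$ consecutive indices are equal.
\item For each $j$ there is exactly one pair $(f,p)$ such that
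$\deg f\leq k$ and $f$ fits $p$ on $[j,j+k+1]$. Moreover $\deg f=k$.
\end{enumerate}
\end{lemma}

\startproof
For $k=0$ the only candidate is $f=1$, and both claims are clear. Let
$k\geq1$. In the first claim, the difference of the two polynomials is
$(t-1)g$ with $\deg g<k$, and $g(D)\Delta z$ vanishes at $k$ consecutive
indices. Genericity gives $g=0$.

For the second claim write $f=1+(t-1)g$ with $\deg g<k$. The sequence
$f(D)z$ agrees with some point $p$ on $[j,j+k+1]$ exactly when
$$f(D)\Delta z=\Delta z+g(D)\Delta^2z$$
vanishes on $[j,j+k-1]$. By genericity with $e=2$ this holds for
exactly one $g$, and then $f$ determines $p$. If $\deg f<k$, genericity with
$e=1$ would give $f=0$, contrary to $f(1)=1$.
\finishproof

Denote the pair in Lemma \ref{fit} by $(f^k_j,P^k_j)$. Note that
$P^0_j=P_j$. For $1\leq k\leq m-1$, let $L^k_j$ be the set of points
fitted on the shorter interval $[j,j+k]$ by some polynomial of degree at
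most $k$.

\begin{lemma}
\label{lines}
The set $L^k_j$ is a line. It contains $P^{k-1}_j$, $P^{k-1}_{j+2}$
and $P^k_j$, and the first of these points differs from the other two.
Also $L^k_j\cap L^k_{j+1}=\{P^k_j\}$.
\end{lemma}

\startproof
The three points are fitted on $[j,j+k]$ by
$$f^{k-1}_j,\qquad t\,f^{k-1}_{j+2},\qquad f^k_j$$
respectively, so they lie in $L^k_j$. These polynomials have degrees
$k-1$, $k$ and $k$. By the first part of Lemma \ref{fit}, the first
point differs from the other two.

The polynomial $f^k_j$ also shows that $P^k_j\in L^k_{j+1}$. Conversely,
suppose that $p$ lies in both $L^k_j$ and $L^k_{j+1}$. The two
polynomials involved both fit $p$ on $[j+1,j+k]$, so they are equal.
This one polynomial fits $p$ on $[j,j+k+1]$, and hence $p=P^k_j$.

Fitting is an affine condition on the pair $(f,p)$, so $L^k_j$ is an
affine subspace of the plane. It contains two distinct points, and so
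does $L^k_{j+1}$. It cannot be the whole plane, since it meets
$L^k_{j+1}$ in only one point. Hence it is a line.
\finishproof

\subsection{Proof of Theorem \ref{collapse}}

By Lemma \ref{lines}, the line $L^k_j$ is the diagonal
$(P^{k-1}_jP^{k-1}_{j+2})$, and consecutive diagonals meet exactly at
$P^k_j$. Comparing with Equation \ref{geom}, we get $T^k(P)=P^k$ for
$0\leq k\leq m-1$.

Let $C$ be the centroid of the vertices of $P$. Its coordinates are the
averages of the even and of the odd terms of $z$ over a period. So
$$f=\frac{1+t+\dots+t^{m-1}}{m}$$
fits $C$ on every interval, and $P^{m-1}_j=C$ for all $j$. By Lemma
\ref{lines}, both $L^{m-1}_j$ and $L^{m-1}_{j+2}$ contain the distinct
points $P^{m-2}_{j+2}$ and $C$. Hence these two lines are equal. It
follows that the even vertices of $T^{m-2}(P)$ lie on $L^{m-1}_0$ and
the odd ones lie on $L^{m-1}_1$, and that these lines meet exactly at $C$.
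\finishproof

\noindent
{\bf Remark:} The determinants of the condensation method in
[{\bf S1}] have a counterpart here. The line $L^k_j$, which carries a side
of $T^k(P)$, consists of the points $p$ with
$$\det\big(z_{j+r+2s}-p_{j+r}\big)_{0\leq r,s\leq k}=0.$$
Indeed, a null vector of this matrix lists the coefficients of a nonzero
polynomial $f$ with $f(D)z=f(1)p$ on $[j,j+k]$. Genericity rules out
$f(1)=0$, so we can rescale to get $f(1)=1$.

\section{References}

\noindent
[{\bf ATM}] N. C. Affolter, B. de Tili\`ere and P. Melotti,
{\it The Schwarzian octahedron recurrence (dSKP equation) II: geometric
systems}, arXiv:2208.00244.

\medskip\noindent
[{\bf G1}] M. Glick, {\it The pentagram map and Y-patterns},
Adv. Math. {\bf 227} (2011), 1019--1045.

\medskip\noindent
[{\bf G2}] M. Glick, {\it The limit point of the pentagram map},
Int. Math. Res. Not. (2020), 2818--2831.

\medskip\noindent
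[{\bf GK}] A. B. Goncharov and R. Kenyon,
{\it Dimers and cluster integrable systems}, arXiv:1107.5588.

\medskip\noindent
[{\bf OST1}] V. Ovsienko, R. E. Schwartz and S. Tabachnikov,
{\it The pentagram map: a discrete integrable system},
Comm. Math. Phys. {\bf 299} (2010), 409--446.

\medskip\noindent
[{\bf OST2}] V. Ovsienko, R. E. Schwartz and S. Tabachnikov,
{\it Liouville--Arnold integrability of the pentagram map on closed
polygons}, Duke Math. J. {\bf 162} (2013), 2149--2196.

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Discrete monodromy, pentagrams, and the
method of condensation}, J. Fixed Point Theory Appl. {\bf 3} (2008),
379--409; arXiv:0709.1264.

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Desargues theorem, dynamics, and
hyperplane arrangements}, Geom. Dedicata {\bf 87} (2001).

\medskip\noindent
[{\bf Sh}] D. Shanks, {\it Non-linear transformations of divergent and
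slowly convergent sequences}, J. Math. and Phys. {\bf 34} (1955), 1--42.

\medskip\noindent
[{\bf So}] F. Soloviev, {\it Integrability of the pentagram map},
Duke Math. J. {\bf 162} (2013), 2815--2853.

\medskip\noindent
[{\bf We}] M. H. Weinreich, {\it The algebraic dynamics of the pentagram
map}, arXiv:2104.06211.

\medskip\noindent
[{\bf Wi}] H. Williams, {\it Double Bruhat cells in Kac--Moody groups and
integrable systems}, arXiv:1204.0601.

\medskip\noindent
[{\bf Y}] Z. Yao, {\it Glick's conjecture on the point of collapse of
axis-aligned polygons under the pentagram maps}, arXiv:1410.7806.

\end{document}
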